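# A Short Proof of the Coding Theorem for Rate-Adaptive Secure HARQ

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers hybrid automatic repeat request (HARQ) transmission over a block-fading wiretap channel, with a fresh dummy message in every round. Le Treust, Szczecinski and Labeau showed that one code is reliable and secure for all channel states satisfying one decoding inequality and a chain of secrecy inequalities. We give a short, self-contained proof of their theorem. Competing codewords are sorted by the round in which they separate from the transmitted one, and their likelihood ratios are controlled by a first-moment bound that does not involve the channel. Reliability then follows from Markov's inequality and secrecy from Jensen's inequality. The proof covers any number of rounds, any set of states and any output alphabets, with the constants of the original statement. The Gaussian fading case is deduced from it.

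## I. Introduction

This work deals with confidential communication over a channel whose state changes from block to block and is unknown to the transmitter. After each block, the receiver returns one bit to say whether it needs another. Each new block also helps an eavesdropper, so the transmitter adds randomness as it goes. A coding theorem for this setting must supply one code that works for every admissible sequence of states. Our question is how little is needed to prove such a theorem.

### A. State of art

**Secrecy and HARQ**

Tang, Liu, Spasojević and Poor [3] adapted Wyner's code [4] to HARQ, with one dummy message for the whole session. Tomasin and Laurenti [5] encoded each round with independent randomness. Le Treust, Szczecinski and Labeau [1] let each block depend on the message and on all dummy messages drawn so far. The resulting tree-shaped code is their Adaptation-Secrecy-Rate code (ASR-code). Similar trees appear, without secrecy, in [6].

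To our knowledge, the only earlier proof of the ASR-code theorem is [1, App. A], which was sketched in [2]. It is written out for two rounds. The receiver decodes the message and both dummy messages, which gives four error events. For secrecy, the dummy messages are split into four auxiliary indices whose rates depend on the state. A second decoder, with four more error events, is analyzed for the eavesdropper, and Fano's inequality is applied. These steps bound averages over the codebook for fixed states. The passage to one code for all states is not written out.

**Secrecy and resolvability**

Leakage can also be bounded by comparing the eavesdropper's output distribution with a product distribution [7], [8]. Hou and Kramer [9] do this by isolating the transmitted codeword in a likelihood ratio and applying Jensen's inequality to the rest. Our leakage bound is a multilevel form of their computation. Sorting the paths of a tree code by their branching point is classical [10, Sec. 6.9], and soft covering for layered codebooks appears in [11].

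**Universal codes**

A code whose pairs of codewords have nearly the joint-type statistics of a random code performs nearly as well as a random code on all channels. This idea underlies the packing lemma of Csiszár and Körner [12] and the bound of Shulman and Feder [13]. Hayashi [14] used it for general output alphabets. Universal wiretap codes are given in [15], [16]. Lemma 2 below is an averaged version of the idea, adapted to trees. For compound wiretap channels, a receiver that need not recover the dummy message appears in [17], and continuous alphabets are treated by quantization in [18].

### B. Contributions and organization

We keep the tree structure of [1] and replace its analysis.

- **One estimate gives both reliability and secrecy.** There is no decoder for the eavesdropper, no auxiliary index and no use of Fano's inequality. The receiver has to identify only the message, which leaves a single class of competitors.
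- **The codebook is chosen without reference to the channel.** No union bound over states and no approximation of the family of channels is needed, even when that family is uncountable.
- **All numbers of rounds are treated at once.** The same $\varepsilon$ appears in the hypothesis and in the conclusion, as in the statement of [1, Theorem 4].

Sec. II recalls the model and states the theorem. Sec. III treats Gaussian channels and Sec. IV concludes. The proofs are in the Appendices. The proof of the main theorem, in Appendix A, uses no coding theorem or packing lemma from the literature.

## II. Secure HARQ Protocol

A uniform message $M\in\mathcal M$ is sent in at most $L$ blocks of $n$ symbols. Block $j$ passes through a memoryless channel $\mathcal T(y,z|x,k_j)$. The state $k_j\in\mathcal K$ is known to the decoder and to the eavesdropper, but not to the encoder. The input and the two outputs of block $j$ are written $\mathbf X_j,\mathbf Y_j,\mathbf Z_j$. Logarithms are in base 2 and rates are nonnegative.

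The input alphabet $\mathcal X$ is finite, as in the proof in [1]. The output alphabets are arbitrary measurable spaces, and $\mathcal K$ is an arbitrary set. For an input distribution $P\in\Delta(\mathcal X)$, we write $I_Y(k)=I(X;Y|k)$ and $I_Z(k)=I(X;Z|k)$. The next three definitions are those of [1].

**Definition 1.** A HARQ-code $c\in\mathcal C(n,\mathsf R,L)$ has $|\mathcal M|=\lceil 2^{n\mathsf R}\rceil$ messages and consists of maps

$$
\begin{aligned}
f_l&:\mathcal M\times\mathcal X^{(l-1)n}\times\{\mathsf{Ack},\mathsf{Nack}\}^{l-1}\to\Delta(\mathcal X^n),\\
g_l&:\mathcal Y^{ln}\times\mathcal K^l\to\mathcal M\times\{\mathsf{Ack},\mathsf{Nack}\},
\end{aligned}
$$

for $1\le l\le L$. The session ends at the first $\mathsf{Ack}$, or after block $L$. The decoder's estimate at that time is $\hat M$. Later blocks are not sent, or equivalently carry a fixed word.

**Definition 2.** For fixed states $\mathbf k=(k_1,\dots,k_L)$, the error probability and the information leakage rate are

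$$
\mathcal P_{\mathsf e}(c|\mathbf k)=\Pr(\hat M\neq M),\qquad
\mathcal L_{\mathsf e}(c|\mathbf k)=\tfrac1n I(M;\mathbf Z_1,\dots,\mathbf Z_L).
$$

**Definition 3 (Channel States).** Given $\varepsilon,\mathsf R,\mathsf R_1,\dots,\mathsf R_L$ and $P$, the set $\mathcal S_l$ consists of the sequences $\mathbf k$ whose first $l$ entries satisfy

$$
\mathsf R+\sum_{j=1}^l\mathsf R_j\le\sum_{j=1}^l I_Y(k_j)-\varepsilon, \tag{1}
$$

$$
\sum_{j=1}^i\mathsf R_j\ge\sum_{j=1}^i I_Z(k_j)-\varepsilon\qquad\text{for all }1\le i\le l. \tag{2}
$$

**Theorem 4 (Compound Wiretap Channel, [1, Theorem 4]).** *Let $\mathsf R,\mathsf R_1,\dots,\mathsf R_L$, $P$ and $\varepsilon>0$ be given. For every sufficiently large $n$, there is a code $c\in\mathcal C(n,\mathsf R,L)$ such that*

$$
\mathcal P_{\mathsf e}(c|\mathbf k)\le\varepsilon\quad\text{and}\quad\mathcal L_{\mathsf e}(c|\mathbf k)\le\varepsilon\qquad\text{for all }\mathbf k\in\bigcup_{l=1}^L\mathcal S_l .
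$$

We obtain it from the following statement, which bounds the leakage for every state sequence.

**Proposition 5.** *Let $P$, $L$ and $\delta>0$ be given. There is $\bar n=\bar n(P,L,\delta)$ such that, for all $n\ge\bar n$ and all rates $\mathsf R,r_1,\dots,r_L$, some code $c\in\mathcal C(n,\mathsf R,L)$ has the following properties for every $\mathbf k\in\mathcal K^L$. The session ends at the first block $l$ for which*

$$
\mathsf R+\sum_{j=1}^l r_j\le\sum_{j=1}^l I_Y(k_j)-\delta, \tag{3}
$$

*or at block $L$ if there is none. Call this last block $\tau$. If (3) holds for $l=\tau$, then $\mathcal P_{\mathsf e}(c|\mathbf k)\le\delta$. In all cases,*

$$
\mathcal L_{\mathsf e}(c|\mathbf k)\le\delta+\max_{0\le i\le\tau}\ \sum_{j=1}^i\big(I_Z(k_j)-r_j\big). \tag{4}
$$

Both results are proved in Appendix A. The term of index $i$ in (4) comes from the codewords that carry the true message and share exactly $i$ dummy messages with the transmitted one. This explains why (2) has one inequality per round. A codeword carrying a wrong message separates at the root of the tree, so the single inequality (1) suffices for decoding.

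**Remark 6.** Some restriction on $\mathcal X$ is necessary when $\mathcal K$ is arbitrary. Let $X$ be uniform on $[0,1]$, let $Z$ be constant, and let $Y$ equal $X$ with probability $k\in(0,1]$ and be erased otherwise. Then $I_Y(k)=\infty$, so every $\mathbf k$ lies in $\mathcal S_1$. For any fixed $n$, however, all symbols are erased with probability tending to one as $\mathbf k\to0$. The conclusion of Theorem 4 therefore fails for $\mathsf R>0$ and $\varepsilon<1/2$.

## III. Rayleigh Block-Fading Gaussian Wiretap Channels

Theorem 4 is applied in [1, Sec. IV] to the channel

$$
Y=h_{\mathsf d}X+N_{\mathsf d},\qquad Z=h_{\mathsf e}X+N_{\mathsf e},
$$

with state $k=(h_{\mathsf d},h_{\mathsf e})\in\mathbb C^2$, unit input power and standard circularly symmetric complex Gaussian noises. The input alphabet is now infinite, but the same conclusion holds.

**Theorem 7.** *For this channel, define $\mathcal S_l$ with $I_Y(k)=\log(1+|h_{\mathsf d}|^2)$ and $I_Z(k)=\log(1+|h_{\mathsf e}|^2)$. Then the conclusion of Theorem 4 holds, with a code in which every block has energy at most $n$.*

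The proof is in Appendix B. It needs no bound on the fading coefficients and no assumption on their distribution.

## IV. Conclusion

The coding theorem for the ASR-code follows from a variance bound and a first-moment bound on likelihood ratios. The first-moment bound depends only on the joint types of pairs of codewords, so one codebook satisfies it for all channels. The decoding condition and the secrecy conditions are then read from the depth at which a competing path leaves the transmitted one.

## Appendix A. Proof of Proposition 5 and Theorem 4

### A. Likelihood ratios

Delete the letters of probability zero and put $p=\min_aP(a)>0$. For any channel $V$ with input alphabet $\mathcal X$, let $Q=\sum_aP(a)V(\cdot|a)$. Let $\lambda(a,\cdot)$ be the density of $V(\cdot|a)$ with respect to $Q$, chosen so that

$$
\sum_aP(a)\lambda(a,y)=1\qquad\text{for every }y. \tag{5}
$$

The mutual information of $V$ under $P$ is $I(V)=\sum_aP(a)d(a)$, where $d(a)=\mathbb E\log\lambda(a,Y)$ for $Y\sim V(\cdot|a)$. For words, set $\lambda(\mathbf x,\mathbf y)=\prod_{t=1}^n\lambda(x_t,y_t)$.

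Let $A_n$ be the set of words in which each letter $a$ occurs a number of times within $2\sqrt n$ of $nP(a)$. Chebyshev's inequality gives $P^n(A_n)\ge1-\sum_aP(a)/4>1/2$.

**Lemma 1.** *There is a constant $b=b(P)$ such that, for every channel $V$, every $\mathbf x\in A_n$ and $\mathbf Y\sim V^n(\cdot|\mathbf x)$,*

$$
\mathbb E\,\big|\log\lambda(\mathbf x,\mathbf Y)-nI(V)\big|\le b\sqrt n .
$$

*Proof.* For $Y\sim V(\cdot|a)$, we have $\lambda(a,Y)\le1/p$ by (5), and $\mathbb E[1/\lambda(a,Y)]=Q\{\lambda(a,\cdot)>0\}\le1$. The inequality $t^2\le e^t+e^{-t}$ gives $(\log u)^2\le3(u+1/u)$ for $u>0$. Hence $\log\lambda(a,Y)$ has second moment at most $\sigma^2=3(1+1/p)$, and $|d(a)|\le\sigma$.

Thus $\log\lambda(\mathbf x,\mathbf Y)$ has variance at most $n\sigma^2$. Its mean $\sum_td(x_t)$ is within $2|\mathcal X|\sigma\sqrt n$ of $nI(V)$. Take $b=(1+2|\mathcal X|)\sigma$. ∎

### B. Random HARQ-code

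Put $N_0=|\mathcal M|$ and $N_j=\lceil2^{nr_j}\rceil$ for $1\le j\le L$. A *node of depth $l$* is a tuple $w=(w_0,\dots,w_l)$ with $1\le w_j\le N_j$. A *codebook* labels each node of depth $1,\dots,L$ with a word of $A_n$. We write $\mathbf x_j(w)$ for the label of the prefix $(w_0,\dots,w_j)$.

- *Encoding.* Set $W_0=M$. In block $j$, draw $W_j$ uniformly and independently, and send the label of $(W_0,\dots,W_j)$. To match Definition 1, let $f_j$ be the resulting conditional law of $\mathbf X_j$ given $(M,\mathbf X_1,\dots,\mathbf X_{j-1})$. This leaves the joint law of the message and the inputs unchanged.
- *Feedback.* Send $\mathsf{Ack}$ after block $l$ if (3) holds. The stopping block $\tau$ is therefore a function of $\mathbf k$ alone.
- *Decoding.* After block $l$, find a node $v$ of depth $l$ with maximal likelihood and output $v_0$.

The decoder and the eavesdropper are analyzed through the same experiment. Fix $1\le l\le L$ and arbitrary channels $V_1,\dots,V_l$, with associated $Q_j$ and $\lambda_j$. Let $W$ be a uniform node of depth $l$, and let $\mathbf Y_j$ be the output of $V_j^n$ on input $\mathbf X_j=\mathbf x_j(W)$.

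For $0\le i\le l$, let $B_i$ be the set of nodes of depth $l$ that first differ from $W$ in coordinate $i$. Then $|B_i|\le N_i\cdots N_l$. Define

$$
U_i=\frac1{N_i\cdots N_l}\sum_{v\in B_i}\ \prod_{j=\max(i,1)}^l\lambda_j\big(\mathbf x_j(v),\mathbf Y_j\big). \tag{6}
$$

**Lemma 2.** *There is one codebook such that, for all $l$, all $0\le i\le l$ and all channels $V_1,\dots,V_l$,*

$$
\mathbb E\,U_i\le\kappa_n:=(L+1)^2\big[4(n+1)^{|\mathcal X|^2}\big]^L .
$$

*Proof.* Let $1/\Phi(\mathbf x,\mathbf x')$ be the probability, under $P^n\times P^n$, of the joint type class of $(\mathbf x,\mathbf x')$. The mean of $\Phi$ under $P^n\times P^n$ is the number of joint types, which is at most $(n+1)^{|\mathcal X|^2}$.

For a channel $V$, let $G(\mathbf x,\mathbf x')=\mathbb E\,\lambda(\mathbf x',\mathbf Y)$ with $\mathbf Y\sim V^n(\cdot|\mathbf x)$. This function is nonnegative. It is a product over the $n$ positions, so it is constant on joint type classes. By (5), its mean under $P^n\times P^n$ is one. No single type class can contribute more than one to this mean, so

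$$
G\le\Phi\qquad\text{for every channel }V. \tag{7}
$$

The blocks $\mathbf Y_j$ are independent given $W$. Hence (7) yields

$$
\mathbb E\,U_i\le u_{i,l}:=\mathbb E_W\Bigg[\frac1{N_i\cdots N_l}\sum_{v\in B_i}\ \prod_{j=\max(i,1)}^l\Phi\big(\mathbf x_j(W),\mathbf x_j(v)\big)\Bigg].
$$

The number $u_{i,l}$ depends on the codebook but not on the channels.

Now draw all labels independently from $P^n$ conditioned on $A_n$, a distribution bounded by $2P^n$. For fixed $W$ and $v\in B_i$, the labels in the product belong to distinct nodes. The factors are therefore independent, and each has mean at most $4(n+1)^{|\mathcal X|^2}$. There are at most $(L+1)^2$ pairs $(i,l)$, so $\sum_{i,l}u_{i,l}$ has mean at most $\kappa_n$. Choose a codebook for which this sum is at most $\kappa_n$. ∎

This codebook is fixed from now on. In the same experiment, define

$$
\Lambda(v)=\prod_{j=1}^l\lambda_j\big(\mathbf x_j(v),\mathbf Y_j\big),\qquad
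S_i=\sum_{j=1}^i\log\frac{\lambda_j(\mathbf X_j,\mathbf Y_j)}{N_j},\qquad
s_i=\sum_{j=1}^i\big(I(V_j)-r_j\big),
$$

with $S_0=s_0=0$. Since $0\le\log N_j-nr_j\le1$, Lemma 1 and the triangle inequality give

$$
\mathbb E\max_{0\le i\le l}|S_i-ns_i|\le\beta_n:=L(b\sqrt n+1). \tag{8}
$$

### C. Error probability

Take $l=\tau$ and let $V_j$ be the decoder's channel in state $k_j$. Assume (3), that is, $s_l\ge\mathsf R+\delta$.

The decoder maximizes $\Lambda$. If it errs, some $v\in B_0$ has $\Lambda(v)\ge\Lambda(W)=N_1\cdots N_l\,2^{S_l}$. By (6), this implies

$$
U_0\ge2^{S_l}/N_0\ge2^{S_l-n\mathsf R-1}.
$$

An error thus requires $S_l<ns_l-n\delta/2$ or $U_0\ge2^{n\delta/2-1}$. Markov's inequality, with (8) and Lemma 2, gives

$$
\mathcal P_{\mathsf e}(c|\mathbf k)\le\frac{2\beta_n}{n\delta}+\kappa_n\,2^{1-n\delta/2}. \tag{9}
$$

### D. Information leakage rate

Take $l=\tau$ and let $V_j$ be the eavesdropper's channel in state $k_j$. The outputs of the experiment are now $\mathbf Z=(\mathbf Z_1,\dots,\mathbf Z_l)$. Later blocks are independent of $(M,\mathbf Z)$, so $n\mathcal L_{\mathsf e}(c|\mathbf k)=I(M;\mathbf Z)$.

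Let $\bar Q=Q_1^n\times\dots\times Q_l^n$. The density of $\mathbf Z$ given $M$ with respect to $\bar Q$, evaluated at the observed outputs, is

$$
\Gamma=\frac1{N_1\cdots N_l}\sum_{v:\,v_0=M}\Lambda(v)=2^{S_l}+\sum_{i=1}^l2^{S_{i-1}}U_i. \tag{10}
$$

Indeed, the nodes with $v_0=M$ are $W$ itself and the members of $B_1,\dots,B_l$. A node of $B_i$ has the same labels as $W$ in blocks $1,\dots,i-1$, and these blocks supply the factor $2^{S_{i-1}}$. Therefore

$$
I(M;\mathbf Z)\le\mathbb E\log\Gamma \tag{11}
$$

$$
\le\mathbb E\max_{0\le i\le l}S_i+\mathbb E\log\Big(1+\sum_{i=1}^lU_i\Big) \tag{12}
$$

$$
\le n\max_{0\le i\le l}s_i+\beta_n+\log(1+L\kappa_n). \tag{13}
$$

(11) holds because $\mathbb E\log\Gamma=I(M;\mathbf Z)+D(P_{\mathbf Z}\|\bar Q)$.

(12) follows by replacing each exponent in (10) with the largest one.

(13) uses (8) for the first term, and Jensen's inequality with Lemma 2 for the second.

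### E. Conclusion

We have $\beta_n=O(\sqrt n)$, and $\kappa_n$ is polynomial in $n$. Both depend only on $P$, $L$ and $n$. Hence, for $n\ge\bar n(P,L,\delta)$, the right side of (9) is at most $\delta$, and $\beta_n+\log(1+L\kappa_n)\le n\delta$. This proves Proposition 5.

For Theorem 4, apply Proposition 5 with

$$
\delta=\varepsilon/2,\qquad r_1=\mathsf R_1+\varepsilon/2,\qquad r_j=\mathsf R_j\quad(j\ge2).
$$

Condition (3) is then exactly (1). If $\mathbf k\in\mathcal S_l$, it follows that $\tau\le l$ and that (3) holds at $\tau$, so $\mathcal P_{\mathsf e}(c|\mathbf k)\le\varepsilon/2$. By (2), every sum in (4) is at most $\varepsilon/2$, so $\mathcal L_{\mathsf e}(c|\mathbf k)\le\varepsilon$. ∎

## Appendix B. Proof of Theorem 7

We choose one finite constellation for all gains and apply Proposition 5 to it. Put

$$
C(h)=\log(1+|h|^2),\qquad \rho=\mathsf R+\sum_{j=1}^L\mathsf R_j+\varepsilon,\qquad \eta=\frac{\varepsilon}{4L}.
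$$

For an input $X$ with $\mathbb E|X|^2\le1$ and standard complex Gaussian noise $N$, let $J(h)=I(X;hX+N)$. The Gaussian maximum-entropy bound gives $J\le C$. Also, $J$ depends only on $|h|$ and is nondecreasing in $|h|$, because a smaller gain can be simulated by scaling the output and adding noise.

**Choice of the input.** Take gains $0=t_0<\dots<t_m$ with $C(t_i)=i\eta/2$ and $C(t_m)\ge\rho$. Let $X_\infty$ be standard complex Gaussian. Obtain $X_q$ by rounding its real and imaginary parts toward zero onto the grid $q^{-1}\mathbb Z\cap[-q,q]$. Then $X_q$ takes finitely many values, $\mathbb E|X_q|^2<1$, and $X_q\to X_\infty$ as $q\to\infty$.

On a complete separable metric space, relative entropy is jointly lower semicontinuous under weak convergence [19]. Applied to the joint law of input and output and to the product of its marginals, this gives $\liminf_qI(X_q;t_iX_q+N)\ge C(t_i)$. Fix $q$ such that the input $X=X_q$ satisfies $J(t_i)\ge C(t_i)-\eta/2$ for all $0\le i\le m$. By monotonicity,

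$$
\min\{C(h),\rho\}-\eta\le J(h)\le C(h)\qquad\text{for all }h\in\mathbb C. \tag{14}
$$

**The code.** Apply Proposition 5 to the law of $X_q$, with $\delta=\varepsilon/4$, $r_1=\mathsf R_1+\varepsilon/2$ and $r_j=\mathsf R_j$ for $j\ge2$. If $\mathbf k\in\mathcal S_l$, then (1) and (14) give

$$
\sum_{j=1}^lJ(h_{\mathsf d,j})\ge\min\Big\{\sum_{j=1}^lC(h_{\mathsf d,j}),\rho\Big\}-\frac\varepsilon4\ge\mathsf R+\sum_{j=1}^l\mathsf R_j+\frac{3\varepsilon}4=\mathsf R+\sum_{j=1}^lr_j+\delta .
$$

So (3) holds at $l$. Hence $\tau\le l$ and $\mathcal P_{\mathsf e}(c|\mathbf k)\le\varepsilon/4$. By (2) and $J\le C$, every sum in (4) is at most $\varepsilon/2$, so $\mathcal L_{\mathsf e}(c|\mathbf k)\le3\varepsilon/4$.

Finally, all labels lie in $A_n$. Their energy is at most $n\,\mathbb E|X_q|^2+O(\sqrt n)$, which is below $n$ for large $n$. ∎
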